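\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Large Independent Sets in Triangle-free Cubic Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle-free graph with $n$ vertices and maximum degree at most $3$ has independence number at least $\frac38n$, unless it contains one of six specific graphs. Fraughnaugh and Locke conjectured this, and Cames van Batenburg, Goedgebeur and Joret proved it by a long analysis of a minimum counterexample. We give a short, self-contained proof. Its main ingredient is that every connected $\alpha$-critical graph with $n$ vertices and independence number $\alpha$ has at least $3n-4\alpha-2$ edges. This inequality has no exceptions, needs no assumption on degrees or triangles, and follows quickly from Hall's theorem.
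\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\alpha(G)$ is the largest size of an independent set of $G$. A graph is \emph{subcubic} if all its degrees are at most $3$, and \emph{cubic} if they all equal $3$. Cycles of length $5$ and $6$ are called \emph{pentagons} and \emph{hexagons}. A \emph{handle} is an edge whose two ends have degree $2$.

Staton~\cite{S79} showed that $\alpha(G)\ge\frac5{14}n$ for triangle-free subcubic graphs $G$ on $n$ vertices. For connected graphs, Fraughnaugh and Locke~\cite{FL95} raised the bound to $\frac{11}{30}n-\frac2{15}$. For planar graphs, Heckman and Thomas~\cite{HT06} obtained $\frac38n$. In a computer search, Bajnok and Brinkmann~\cite{BB98} met only six $2$-connected examples with $\alpha(G)<\frac38n$. These are the \emph{forbidden graphs}.

To describe them, let $B_8$ be $K_4$ with two disjoint edges subdivided twice each. The \emph{gadget} is the $11$-vertex graph made of
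\[
\text{a pentagon } a_1v_1v_3v_2a_2,\qquad \text{a hexagon } w_1x_3w_2x_1w_3x_2,\qquad \text{the edges } v_1w_1,\ v_2w_2,\ v_3w_3 .
\]
Let $B_{16}$ consist of the gadget, a further pentagon $y_1y_2y_3a_1'a_2'$, and the three edges $x_iy_i$. Both $B_8$ and $B_{16}$ have two handles. The forbidden graphs are the following.
\begin{itemize}
\item Add to $B_8$ or $B_{16}$ a new path $puq$, and match the two ends of each handle to $p$ and $q$. Up to isomorphism, $B_8$ gives one graph $F_{11}$, and $B_{16}$ gives two graphs $F_{19}^{(1)}$ and $F_{19}^{(2)}$.
\item Take a hexagon $v_1\dots v_6$, six edges $v_iw_i$, and a path $x_1w_1w_3w_5x_5$. Adding the pentagon $w_2w_4w_6x_1x_5$ gives $F_{14}^{(1)}$, and adding the pentagon $w_2w_4w_6x_5x_1$ gives $F_{14}^{(2)}$.
\item $F_{22}$ is the generalized Petersen graph with edges $u_iu_{i+1}$, $u_it_i$ and $t_it_{i+2}$ for $i\in\mathbb Z_{11}$.
\end{itemize}

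This paper gives a new proof of the following result, which was conjectured in~\cite{FL95}.

\begin{theorem}[Main theorem; Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ20}]\label{th:goal}
If a triangle-free subcubic graph $G$ on $n$ vertices has no forbidden graph as a subgraph, then $\alpha(G)\ge\frac38n$.
\end{theorem}

The forbidden graphs are nonplanar, so this contains the theorem of Heckman and Thomas. Each of them has at most one vertex of degree $2$, so none is a proper subgraph of a $2$-connected subcubic graph. Hence the list of Bajnok and Brinkmann is complete. A related fractional result, with $\frac4{11}$ in place of $\frac38$ and two exceptions, was proved with computer assistance by Dvo\v r\'ak, Lidick\'y and Postle~\cite{DLP25}.

\subsection*{Proof approach}

An edge $e$ of $G$ is \emph{critical} if $\alpha(G-e)>\alpha(G)$, and $G$ is \emph{critical} if all its edges are. Starting from any graph $G$, delete noncritical edges one at a time until none is left. The components $H_1,\dots,H_k$ of the result are connected and critical, and $\alpha(G)=\sum_i\alpha(H_i)$. We call them a \emph{packing} of $G$. As in~\cite{CGJ20}, this reduces the problem to critical graphs.

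\begin{theorem}[Main technical theorem]\label{th:main}
Every connected critical triangle-free subcubic graph $G$ with $\alpha(G)<\frac38|V(G)|$ is a forbidden graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:goal}]
If $\alpha(G)<\frac38n$, then some member $H$ of a packing of $G$ has $\alpha(H)<\frac38|V(H)|$. By Theorem~\ref{th:main}, $H$ is forbidden.
\end{proof}

The proof in~\cite{CGJ20} carries the six forbidden graphs and two recursively defined infinite families through one induction, so its reductions must keep track of all of them. We begin instead with a bound that has no exceptions. We are not aware of an earlier appearance of it.

\begin{theorem}\label{th:edges}
Every connected critical graph $G$ satisfies $|E(G)|\ge 3|V(G)|-4\alpha(G)-2$.
\end{theorem}

For a connected critical subcubic graph this already gives $\alpha\ge\frac38n-\frac12$, so only the additive constant remains. To remove it, we delete the closed neighborhood of a small independent set and apply Theorem~\ref{th:edges} to a packing of the rest. The bound leaves so little room that the six graphs are forced. We need no recursive families, no decomposition along $2$-cuts, no analysis of shortest even cycles, and no computer.

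Several ideas come from earlier work. Lemma~\ref{le:hall} adapts the matching proof of Tarsi's lemma, which says that a minimally unsatisfiable formula has more clauses than variables; see Aharoni and Linial~\cite{AL86}, and Kullmann~\cite{K11} for non-Boolean variables. The quantity bounded in Theorem~\ref{th:edges} also underlies the bound $4\tau\le|V|+|E|$ on the transversal number of $3$-uniform hypergraphs~\cite{CM92}. Our blocking sets are the destabilisers of Backelin~\cite{B13}. The gadget is that of the $8$-augmentation of~\cite{HT06}. From~\cite{CGJ20} we take packings, the deletion of neighborhoods of alternate vertices of an even cycle, the edge addition and exchange arguments in Lemma~\ref{le:gadget}, and the final configuration in Lemma~\ref{le:hexagon}. No result of these papers is assumed. We use only Hall's theorem and the fact that a closed connected surface has Euler characteristic at most $2$.

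\subsection*{Paper organization}

Section~\ref{sec:critical} proves Theorem~\ref{th:edges}. Section~\ref{sec:bad} derives its consequences for triangle-free subcubic graphs, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:conclusion} has some closing remarks.

\section{Critical graphs}\label{sec:critical}

In this section, degrees and triangles are unrestricted. A \emph{witness} for a critical edge $e$ of $H$ is an independent set of $H-e$ of size $\alpha(H)+1$; it contains both ends of $e$. A set $T\subseteq V(H)$ \emph{blocks} $H$ if it meets every maximum independent set of $H$. The first lemma collects standard facts (see for instance~\cite{L93}), with proofs for completeness.

\begin{lemma}\label{le:standard}
Let $H$ be a connected graph.
\begin{enumerate}
\item If $H$ is critical, then it has no cutvertex.
\item Suppose that $|V(H)|\ge3$, and let $H'$ be obtained by subdividing an edge twice. Then $\alpha(H')=\alpha(H)+1$, and $H'$ is critical if and only if $H$ is.
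\item Suppose that $H$ is critical and $T$ is a minimal blocking set. Let $H_T$ be obtained by adding a vertex $z$ with neighborhood $T$. Then $H_T$ is connected and critical, and $\alpha(H_T)=\alpha(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $H$ is the union of two subgraphs whose vertex sets $V_1,V_2$ meet only in $v$, each containing an edge at $v$. Let $S_1,S_2$ be witnesses for these two edges. The sets $(S_1\cap V_2)\cup(S_2\cap V_1)$ and $\big((S_1\cap V_1)\cup(S_2\cap V_2)\big)-v$ are independent, yet their sizes add up to $2\alpha(H)+1$.

(b) Let the path $xaby$ replace the edge $xy$. An independent set of $H$ extends by $a$ or $b$. An independent set of $H'$ becomes independent in $H$ when we delete its vertex in $\{a,b\}$, or delete $x$ if it has none. So $\alpha(H')=\alpha(H)+1$. The same argument applied to $H-e$ shows that an edge $e\ne xy$ is critical in $H$ exactly when it is critical in $H'$. Since $\alpha(H'-xa)=\alpha(H'-by)=\alpha(H-xy)+1$, the edges $xa$ and $by$ are critical exactly when $xy$ is. Finally, let $H$ be critical. By symmetry $x$ has a neighbor $x'\ne y$. If $S$ is a witness for $xx'$, then $(S-x)\cup\{a,b\}$ is a witness for $ab$.

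(c) As $T$ blocks $H$, we have $T\neq\emptyset$ and $\alpha(H_T)=\alpha(H)$, so the old edges remain critical. For $t\in T$, some maximum independent set of $H$ avoids $T-t$. Adding $z$ to it gives a witness for $zt$.
\end{proof}

Let $H$ be a subgraph of $G$, not necessarily induced. Write $\partial H$ for the set of edges in $E(G)\setminus E(H)$ with at least one end in $V(H)$. The ends of these edges in $V(H)$ are the \emph{attachments} of $H$. For an integer $c\ge0$, say that $H$ is \emph{$c$-flexible} if no set of at most $c$ attachments blocks $H$.

\begin{lemma}\label{le:hall}
Let $G$ be connected and critical. Let $H_1,\dots,H_k$, with $k\ge1$, be vertex-disjoint nonempty proper subgraphs such that $H_i$ is $c_i$-flexible. Then
\[
|\partial H_1\cup\dots\cup\partial H_k|>c_1+\dots+c_k .
\]
\end{lemma}

\begin{proof}
Use induction on $k$. Put $R=\bigcup_i\partial H_i$, which is nonempty as $G$ is connected, and suppose that $|R|\le\sum_ic_i$.

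Let $\emptyset\ne R'\subseteq R$ and $J=\{i: R'\cap\partial H_i\ne\emptyset\}$. By induction, $\bigcup_{i\notin J}\partial H_i$ has at least $\sum_{i\notin J}c_i$ edges, and none of them is in $R'$. Thus $|R'|\le\sum_{i\in J}c_i$. By Hall's theorem, we can assign each edge of $R$ to a graph $H_i$ containing one of its ends, so that $H_i$ receives at most $c_i$ edges. By flexibility, $H_i$ has a maximum independent set $S_i$ that omits an end in $V(H_i)$ of each edge assigned to it.

Take a witness $S$ for some edge of $R$, and replace $S\cap V(H_i)$ by $S_i$ for every $i$. The new set is independent in $G$ and has size at least $|S|=\alpha(G)+1$, a contradiction.
\end{proof}

Put
\[
\psi(G)=|E(G)|-3|V(G)|+4\alpha(G),
\]
so that Theorem~\ref{th:edges} reads $\psi(G)\ge-2$. Suppose that the graphs $H_i$ in Lemma~\ref{le:hall} cover all vertices of $G$ but one, and that $\sum_i\alpha(H_i)\le\alpha(G)$. Then
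\begin{equation}\label{eq:count}
\psi(G)\ \ge\ \sum_i\psi(H_i)+\Big|\bigcup_i\partial H_i\Big|-3\ \ge\ -2+\sum_i\big(\psi(H_i)+c_i\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:edges}]
Use induction on $|V(G)|$. Paths and cycles have $\psi\ge-2$, so let $v$ be a vertex of degree at least $3$. Let $H_1,\dots,H_k$ be a packing of $G-v$. If $k=1$, then $\psi(G)\ge\psi(H_1)+\deg v-3\ge-2$.

Let $k\ge2$. If $T$ is a minimal blocking set of $H_i$, then $(H_i)_T$ has fewer vertices than $G$. Lemma~\ref{le:standard}(c) and induction give
\[
-2\le\psi\big((H_i)_T\big)=\psi(H_i)+|T|-3,
\]
that is, $|T|>-\psi(H_i)$. So $H_i$ is $c_i$-flexible for $c_i=\max\{0,-\psi(H_i)\}$, and \eqref{eq:count} gives $\psi(G)\ge-2$.
\end{proof}

The last computation now applies to every connected critical graph.

\begin{corollary}\label{co:block}
If $T$ blocks a connected critical graph $H$, then $|T|>\max\{0,-\psi(H)\}$.
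\end{corollary}

\section{Bad graphs and dangerous graphs}\label{sec:bad}

An \emph{atom} is a connected critical triangle-free subcubic graph. By Lemma~\ref{le:standard}(a), atoms other than $K_1$ and $K_2$ are $2$-connected. For a subcubic graph $G$, put
\[
s(G)=8\alpha(G)-3|V(G)|,\qquad d(G)=\sum_{v\in V(G)}(3-\deg v),
\]
and call $(s(G),d(G))$ the \emph{type} of $G$. We have to find the atoms with $s<0$. Since $s=2\psi+d$, the numbers $s$ and $d$ have the same parity, and Theorem~\ref{th:edges} says that
\begin{equation}\label{eq:key}
d(H)\le s(H)+4\qquad\text{for every atom } H.
\end{equation}
An atom is \emph{bad} if it has type $(0,4)$, like $B_8$, and \emph{dangerous} if it has type $(1,5)$, like $C_5$. Both kinds have $\psi=-2$. The names are borrowed from~\cite{CGJ20}, where they denote recursively defined families; here they refer only to the type.

We use the following observations throughout.
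\begin{itemize}
\item The value $s(X)$ is the sum of $s$ over any packing of $X$. Deleting edges increases $d$, so by~\eqref{eq:key} the packing has at least two members whenever $d(X)>s(X)+4$.
\item Let $I$ be independent, with set of neighbors $N(I)$, and put $N[I]=I\cup N(I)$. Let $T$ block $G$. Then
\begin{equation}\label{eq:delete}
s(G-N[I])\le s(G)+3|N[I]|-8|I|,\qquad s(G-T)\le s(G)+3|T|-8 .
\end{equation}
The two sides of the first inequality differ by $8\big(\alpha(G)-\alpha(G-N[I])-|I|\big)$.
\item The minimal blocking sets of a pentagon are its triples of consecutive vertices. A pentagon in an atom has no chord. So, by Lemma~\ref{le:hall}, in an atom other than $C_5$ every pentagon has at least three vertices of degree $3$.
\end{itemize}

The next two lemmas remove and create a handle.

\begin{lemma}\label{le:handle}
Let $a_1a_2$ be a handle of an atom $H\not\cong C_5$ of type $(s,d)$. Then $a_1a_2$ lies on a pentagon whose other three vertices have degree $3$, or there is an atom of type $(s-2,d-2)$ with fewer vertices than $H$.
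\end{lemma}

\begin{proof}
Extend the handle to a path $v_1a_1a_2v_2$. If $v_1v_2$ were an edge, replacing $v_1$ by $a_1$ in a witness for it would give an independent set of size $\alpha(H)+1$. So it is not. If $v_1$ and $v_2$ have a common neighbor, we have the pentagon. Otherwise, replace the path by the edge $v_1v_2$ and apply Lemma~\ref{le:standard}(b).
\end{proof}

\begin{lemma}\label{le:extend}
Let $H$ be bad or dangerous, and let $T$ be a blocking set of three degree-$2$ vertices. Then there is an atom $H^+$ of type $(s(H)-1,d(H)-1)$ with $|V(H)|+3$ vertices. Its handles are one new edge and the handles of $H$ disjoint from $T$.
\end{lemma}

\begin{proof}
By Corollary~\ref{co:block}, $T$ is minimal. Since $T$ spans no triangle, some $t\in T$ meets all edges inside $T$. Subdivide the edge $zt$ of $H_T$ twice. This destroys all triangles, and Lemma~\ref{le:standard} gives the rest.
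\end{proof}

\begin{lemma}\label{le:negative}
Let $G$ be an atom.
\begin{enumerate}
\item Every atom that is a proper subgraph of $G$ is bad or has $s\ge1$.
\item If $s(G)<0$, then $G$ has type $(-2,0)$ or $(-1,1)$. In the second case $G-N[u]$ is bad, where $u$ is the vertex of degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on the number of vertices and then on the number of edges. As $s(K_1)=5$ and $s(K_2)=2$, we may assume that $G$ is $2$-connected.

(a) Let $H$ be such an atom. Then $d(H)\ge2$, because either $H$ is spanning and misses an edge, or at least two edges leave $V(H)$. By (b) for $H$, we get $s(H)\ge0$. Taking packings, we see that all proper subgraphs of $G$ have $s\ge0$. If $s(H)=0$, then \eqref{eq:delete} shows that $H$ is $2$-flexible. Lemma~\ref{le:hall} gives $d(H)\ge|\partial H|\ge3$, so $H$ is bad by \eqref{eq:key} and parity.

(b) For any vertex $v$ we have $s(G)\ge s(G-v)-3\ge-3$. If $G$ is cubic, parity gives type $(-2,0)$. Otherwise, every vertex $u$ of degree $2$ satisfies $0\le s(G-N[u])\le s(G)+1$. Hence $s(G)=-1$ and $s(G-N[u])=0$, and $d(G)$ is odd. By induction no smaller atom has $s=-3$, so the handles of $G$ are pairwise disjoint by Lemma~\ref{le:handle}. We can therefore choose $u$ on no handle. Then exactly four edges leave $N[u]$.

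By (a), a packing $H_1,\dots,H_k$ of $G-N[u]$ consists of bad graphs. The edges of $\bigcup_i\partial H_i$ have at most $4k$ ends in these graphs, and all but four have both ends there. So there are at most $2k+2$ such edges. Suppose that $k\ge2$. Then each $H_i$ is $3$-flexible, since otherwise $H_i^+$ is an atom of type $(-1,3)$ with fewer vertices than $G$. Lemma~\ref{le:hall} gives $2k+2>3k$, which is false. So $k=1$, and the four edges leaving $N[u]$ end at the four degree-$2$ vertices of $H_1$. Thus $G-N[u]=H_1$ and $d(G)=1$.
\end{proof}

The following lemma is the main tool for the rest of the paper.

\begin{lemma}\label{le:clean}
Let $G$ be an atom that is bad, dangerous, or of type $(-2,0)$. Let $X$ be a nonempty proper subgraph of $G$.
\begin{enumerate}
\item $s(X)\ge1$.
\item If $s(X)=1$, then $d(X)\le5$, with equality only if $X$ is dangerous.
\item If $s(X)\le2$ and $X\not\cong K_2$, then no set of at most two vertices blocks $X$.
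\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{le:negative}(a), it suffices to exclude a bad proper subgraph $B$. No atom has type $(-1,3)$, so $B$ is $3$-flexible by Lemma~\ref{le:extend}. By Lemma~\ref{le:hall}, $\partial B$ consists of four edges, joining the four degree-$2$ vertices of $B$ to vertices $w_1,\dots,w_4$ of $Y=G-V(B)$. The $w_i$ need not be distinct. By $3$-flexibility,
\begin{equation}\label{eq:clause}
\text{an independent set of $Y$ that misses some $w_i$ extends by $\alpha(B)$ vertices of $B$.}
\end{equation}

Suppose that $G$ is bad or dangerous. By \eqref{eq:clause}, we may apply \eqref{eq:count} to $B$ together with a packing of $Y-w_1$. Take $c=3$ for $B$, and use Corollary~\ref{co:block} for the other graphs. This gives $\psi(G)\ge-2+\psi(B)+3=-1$, a contradiction.

Suppose that $G$ has type $(-2,0)$. The $w_i$ are not all equal, so we may number them with $w_3\notin\{w_1,w_2\}$. Add to $Y$ a new pentagon $a_1v_1v_3v_2a_2$ and the three edges $v_iw_i$. The resulting graph $G'$ is triangle-free and subcubic. An independent set of $G'$ with two vertices on the pentagon contains some $v_i$, and so misses $w_i$. Hence every independent set of $G'$ becomes a set as in \eqref{eq:clause} after deleting at most two vertices. So $\alpha(G')\le\alpha(G)-\alpha(B)+2$, and $s(G')\le-1$.

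Thus $G'$ contains an atom $F$ with $s(F)<0$. By Lemma~\ref{le:negative}, $F$ is not a subgraph of $Y$, and $d(F)\le1$. The latter excludes $a_1$ and $a_2$ from $F$. If $v_1\in V(F)$, then $v_1$ has degree $2$ in $F$, so $v_3$ has degree $3$ in $F$, and $v_2$ is a second vertex of degree at most $2$. So $v_1\notin V(F)$, likewise $v_2\notin V(F)$, and then $v_3\notin V(F)$. Hence $F$ is a subgraph of $Y$, a contradiction.

(b) By (a), a packing of $X$ is a single atom $H$, and $d(X)\le d(H)\le5$. Equality forces $X=H$.

(c) If such a set $T$ blocks $X$, then $s(X-T)\le0$ by \eqref{eq:delete}, so $V(X)=T$ by (a). But $K_2$ is the only graph on one or two vertices with $s\le2$.
\end{proof}

\begin{lemma}\label{le:bad}
A bad graph has exactly two handles, and they are disjoint. Each lies on a pentagon whose other three vertices have degree $3$.
\end{lemma}

\begin{proof}
If a degree-$2$ vertex $u$ of a bad graph $B$ is on no handle, then $B-N[u]$ has $s\le1$ and $d=7$, contrary to Lemma~\ref{le:clean}. The rest follows from Lemma~\ref{le:handle}, as no atom has type $(-2,2)$.
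\end{proof}

\begin{lemma}\label{le:dangerous}
Let $D$ be dangerous.
\begin{enumerate}
\item If three of its five degree-$2$ vertices block $D$, then the other two are adjacent.
\item If $D\not\cong C_5$, then its handles are pairwise disjoint, and it contains a $4$-cycle or a hexagon.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph $D^+$ of Lemma~\ref{le:extend} is bad, so it has a handle besides the new one.

(b) No atom has type $(-1,3)$, so the handles are disjoint by Lemma~\ref{le:handle}. Let $D\not\cong C_5$ be a smallest dangerous graph with no $4$-cycle and no hexagon. Some degree-$2$ vertex $u$ is on no handle; call its neighbors $p$ and $q$. The graph $X=D-N[u]$ has $s\le2$ and $d=8$. By Lemma~\ref{le:clean}, a packing of $X$ consists of two atoms $H_1,H_2$ with $s=1$, and both are $2$-flexible. Only four edges leave $N[u]$, so by Lemma~\ref{le:hall} some edge of $X$ is in neither atom. Hence $d(H_1)+d(H_2)\ge10$. So both are dangerous, and by minimality both are pentagons.

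As $D$ has no triangle or $4$-cycle, $p$ has exactly one neighbor $p_i$ in each $H_i$, and $q$ has exactly one neighbor $q_i\ne p_i$. If some $p_i$ and $q_i$ are at distance $2$ in $H_i$, there is a hexagon through $u$. Otherwise $pp_1q_1qq_2p_2$ is a hexagon.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $G$ be an atom with $s(G)<0$. By Lemma~\ref{le:negative}, its type is $(-1,1)$ or $(-2,0)$.

\subsection{The noncubic case}

Let $G$ have type $(-1,1)$, and let $u$ be its degree-$2$ vertex, with neighbors $p$ and $q$. Then $B=G-\{p,u,q\}$ is bad. Since $G$ is triangle-free, the two ends of each handle of $B$ are matched to $p$ and $q$. The four degree-$2$ vertices of $B$ block $B$, for otherwise $\alpha(G)\ge\alpha(B)+2$ and $s(G)\ge7$. The two lemmas below show that $B$ is $B_8$ or $B_{16}$. Thus $G$ is $F_{11}$, $F_{19}^{(1)}$ or $F_{19}^{(2)}$.

\begin{lemma}\label{le:gadget}
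In a bad graph $B\not\cong B_8$, each handle is the edge $a_1a_2$ of a copy of the gadget.
\end{lemma}

\begin{proof}
Let $P=a_1v_1v_3v_2a_2$ be the pentagon given by Lemma~\ref{le:bad}, and let $w_i$ be the neighbor of $v_i$ in $Y=B-V(P)$. An independent set of $Y$ that misses some $w_i$ extends by two vertices of $P$. So, whenever $w_i\ne w_j$, the graph $Y'=Y+w_iw_j$ has $\alpha(Y')\le\alpha(B)-2$ and $s(Y')\le-1$. In particular $Y'\ne Y$ by Lemma~\ref{le:clean}, so $w_i$ and $w_j$ are nonadjacent.

We claim that they have a common neighbor. Otherwise $Y'$ is triangle-free and subcubic, with $d(Y')=3$. A packing of $Y'$ has at least two members, and those avoiding the new edge have $s\ge1$. So one member contains the new edge and has $s\le-2$. It is cubic by Lemma~\ref{le:negative}, and hence is a component of $Y'$. The remaining vertices of $Y$ are then joined to the rest of $B$ by at most one edge. This contradicts $2$-connectivity and proves the claim.

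Triangle-freeness gives $w_3\notin\{w_1,w_2\}$. If $w_1=w_2$, then $P$, $w_1$, $w_3$ and their common neighbor carry a copy of $B_8$, contrary to Lemma~\ref{le:clean}(a). So the $w_i$ are distinct. The claim now provides the hexagon of the gadget, unless some vertex $x$ is adjacent to all three.

Suppose that $x$ exists. By Lemma~\ref{le:bad}, each $w_i$ has a third neighbor $y_i$. For any $k$, let $S$ be a witness for $xw_k$. Then $y_k\notin S$. For $i\ne k$ we have $y_i\in S$: otherwise we could replace $x$ by $w_i$, and $S\cap V(P)$ by two nonadjacent vertices of $P-\{v_i,v_k\}$, obtaining an independent set larger than $\alpha(B)$. It follows that $y_1,y_2,y_3$ are distinct and pairwise nonadjacent.

So at most one of them is on the second handle. Write $\{1,2,3\}=\{i,j,k\}$ with $y_i,y_j$ of degree $3$. Let $I=\{w_i,w_j,v_k,a\}$, where $a\in\{a_1,a_2\}$ is not adjacent to $v_k$. Then $N[I]=V(P)\cup\{w_1,w_2,w_3,x,y_i,y_j\}$ has eleven vertices, and five edges leave it. So $B-N[I]$ has $s\le1$ and $d=7$, contrary to Lemma~\ref{le:clean}.
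\end{proof}

\begin{lemma}\label{le:blocked}
A bad graph $B$ that is blocked by its four degree-$2$ vertices is $B_8$ or $B_{16}$.
\end{lemma}

\begin{proof}
Suppose that $B\not\cong B_8$. Let $Z$ and $Z'$ be the vertex sets of gadgets at the two handles, with primed labels in $Z'$. By Lemma~\ref{le:bad} and triangle-freeness, each $x_i$ has a neighbor $y_i$ in $D=B-Z$. Since $Z=N[\{w_1,w_2,w_3,a_1\}]$, we have $s(D)\le1$, while $d(D)=5$. Hence $D$ is dangerous, $\alpha(B)=\alpha(D)+4$, and the degree-$2$ vertices of $D$ are $y_1,y_2,y_3,a_1',a_2'$.

Suppose that $D$ is a pentagon. The set $\{y_3,a_1',a_2'\}$ blocks $D$. Otherwise, adding $\{v_1,v_2,w_3,x_3\}$ to a maximum independent set of $D$ that avoids it would give one of $B$ that avoids both handles. So these three vertices are consecutive in $D$, and $B\cong B_{16}$.

Suppose that $D$ is not a pentagon. We first show that $Z'\subseteq V(D)$. Note that a vertex with two neighbors in $D$ belongs to $D$. As $D$ contains the neighbors $v_1',v_2'$ of $a_1',a_2'$, it contains $v_3'$. Since $D\not\cong C_5$, these three vertices have degree $3$ in $D$. So $D$ contains all the $w_i'$, and then all the $x_i'$.

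Let $R=B-Z-Z'$. By \eqref{eq:delete}, $0\le s(R)\le66-64$, so $s(R)=2$ and $\alpha(B)=\alpha(R)+8$. We obtain a contradiction by finding an independent set of this size that avoids both handles. If $R\not\cong K_2$, take
\[
\{v_1,v_2,w_3,x_3,v_1',v_2',w_3',x_3'\}\ \text{ if } x_3x_3'\notin E(B),\qquad
\{v_1,v_2,x_1,x_2,x_3,v_1',v_2',w_3'\}\ \text{ otherwise.}
\]
This set is independent and has at most two neighbors in $R$. By Lemma~\ref{le:clean}(c), it extends by $\alpha(R)$ vertices of $R$. If $R\cong K_2$, then four edges join $R$ to $Z\cup Z'$, so exactly one edge joins $Z$ to $Z'$. Take $v_1,v_2,v_1',v_2'$ and all six vertices $x_i,x_i'$ except one end of that edge.
\end{proof}

\subsection{The cubic case}

From now on $G$ has type $(-2,0)$. Its order $n$ satisfies $3n=8\alpha(G)+2$ and $\alpha(G)\ge3$. So $n\equiv6\pmod8$ and $n\ge14$.

\begin{lemma}\label{le:cubic}
The graph $G$ has no $4$-cycle. Every nonempty subgraph $X$ with $s(X)\le1$ and at most $n-2$ vertices is dangerous.
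\end{lemma}

\begin{proof}
If $I$ consists of two opposite vertices of a $4$-cycle, then $|N[I]|\le6$ and $s(G-N[I])\le0$, contrary to Lemma~\ref{le:clean}(a).

By Lemma~\ref{le:clean} and parity, $s(X)=1$, and either $X$ is dangerous or $d(X)\le3$. In the latter case, let $w\notin V(X)$ have a neighbor in $X$, and put $Y=G-V(X)-w$, which is nonempty. The graph $X'=G[V(X)]$ also has $s=1$, and at most two of its vertices have a neighbor in $Y$. By Lemma~\ref{le:clean}(c), $\alpha(G)\ge\alpha(X')+\alpha(Y)$. So $s(Y)\le s(G)+3-s(X')=0$, again a contradiction.
\end{proof}

\begin{lemma}\label{le:hexagon}
If $G$ has a hexagon, then $G$ is $F_{14}^{(1)}$ or $F_{14}^{(2)}$.
\end{lemma}

\begin{proof}
Let $v_1\dots v_6$ be a hexagon, with indices modulo $6$, and let $w_i$ be the third neighbor of $v_i$. As $G$ has girth at least $5$, the $w_i$ are off the hexagon and the only possible coincidences are $w_i=w_{i+3}$. If possible, choose the hexagon so that there are none.

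Let $I=\{v_1,v_3,v_5\}$ and $X=G-N[I]$. Then $s(X)\le-2+27-24=1$, so $X$ is dangerous and $\alpha(G)=\alpha(X)+3$. Exactly five edges join $N[I]$ to $X$, and they end at the five degree-$2$ vertices of $X$. Lemma~\ref{le:dangerous}(a) gives the following rule.
\begin{itemize}
\item[$(*)$] If an independent set of four vertices of $N[I]$ meets exactly three of these edges, then the ends in $X$ of the other two are adjacent.
\end{itemize}
Counting degrees, $N(I)=\{v_2,v_4,v_6,w_1,w_3,w_5\}$ spans exactly $(18-9-5)/2=2$ edges. Each has the form $w_iv_{i+3}$ or $w_iw_j$. Two edges of different forms are disjoint, as there is no $4$-cycle. Up to rotation this leaves three cases. When $i$ is odd and $w_i$ has a unique neighbor in $X$, we call that neighbor $x_i$.

\textbf{Case 1: the edges are $w_1v_4$ and $w_3v_6$.} By $(*)$ for $\{w_1,w_3,v_2,v_5\}$, the two neighbors of $w_5$ in $X$ are adjacent. This gives a triangle.

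\textbf{Case 2: the edges are $w_1v_4$ and $w_3w_5$.} By $(*)$ for $\{v_2,v_4,v_6,w_5\}$ and for $\{w_1,v_3,w_5,v_6\}$, both $x_1x_3$ and $x_3w_2$ are edges. So $v_1w_1x_1x_3w_2v_2$ is a hexagon. Its third neighbors are, in order, $v_6$, $v_4$, a vertex of $X$, $w_3$, a vertex of $X$, and $v_3$. No two opposite ones coincide, contrary to our choice.

\textbf{Case 3: the edges are $w_1w_3$ and $w_3w_5$.} Now all six $w_i$ are distinct. The degree count for $\{v_2,v_4,v_6\}$ in place of $I$ shows that $w_2,w_4,w_6$ span two edges. These are intersecting handles of $X$, so $X$ is a pentagon by Lemma~\ref{le:dangerous}(b). By $(*)$ for $\{w_1,v_3,w_5,v_6\}$, one of the two edges is $w_2w_4$. Using the reflection $i\mapsto6-i$, we may assume that the other is $w_4w_6$. Then $X$ is $w_2w_4w_6x_1x_5$ or $w_2w_4w_6x_5x_1$, as required.
\end{proof}

Assume from now on that $G$ has no hexagon. By Lemmas~\ref{le:cubic} and~\ref{le:dangerous}(b), every subgraph with $s=1$ and at most $n-2$ vertices is a pentagon. Call the third neighbors of the vertices of a pentagon its \emph{outer neighbors}. The absence of cycles of length $3$, $4$ and $6$ gives:
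\begin{itemize}
\item[$(\dagger)$] The five outer neighbors of a pentagon are distinct and pairwise nonadjacent. If two of them have a common neighbor, then they are attached to adjacent vertices of the pentagon.
\end{itemize}
In particular, two distinct pentagons are disjoint or meet in exactly one edge and its ends.

\begin{lemma}\label{le:twopentagons}
Some edge of $G$ lies on two pentagons and has an end that lies on no third pentagon.
\end{lemma}

\begin{proof}
Suppose first that all pentagons are pairwise disjoint. Then some path $acb$ lies on no pentagon. For $I=\{a,b\}$, the set $N(I)$ is independent and has five vertices. So $X=G-N[I]$ has $s\le3$ and $d=9$. A packing of $X$ therefore consists of three pentagons, or of one pentagon and one atom with $s\le2$ and hence $d\le6$. In either case some pentagon receives at least three of the nine edges from $N(I)$. Two of its outer neighbors are then both adjacent to $a$ or both adjacent to $b$. By $(\dagger)$ it shares an edge with another pentagon, a contradiction.

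So some edge lies on two pentagons. If a vertex lies on three pentagons, then each edge at that vertex lies on two. Hence, if the lemma fails, connectivity shows that every vertex lies on exactly three pentagons and every edge on exactly two. Gluing a disc to each pentagon gives a closed connected surface of Euler characteristic $n-\frac32n+\frac35n=\frac n{10}$. So $n\in\{10,20\}$, contrary to $n\equiv6\pmod8$.
\end{proof}

\begin{lemma}\label{le:F22}
The graph $G$ is $F_{22}$.
\end{lemma}

\begin{proof}
Take pentagons $v_0v_1v_2v_3v_4$ and $v_4v_5v_6v_7v_0$ such that $v_0$ is on no third pentagon. For $i\ne0,4$, let $w_i$ be the third neighbor of $v_i$. Then $w_1w_7\notin E(G)$. Let $I=\{v_1,v_3,v_5,v_7\}$ and $X=G-N[I]$. By $(\dagger)$, the set
\[
N(I)=\{v_0,v_2,v_4,v_6,w_1,w_3,w_5,w_7\}
\]
has eight vertices, and it spans only the edge $v_0v_4$ and possibly $w_3w_5$. So $s(X)\le2$, and $d(X)$ is $8$ or $10$ according as $w_3w_5$ is an edge or not. A packing of $X$ thus consists of two pentagons $P$ and $Q$, which gives $n=22$ and $\alpha(G)=8$. There is one edge between $P$ and $Q$ if $w_3w_5\in E(G)$, and none otherwise.

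For $i\in\{1,7\}$, the vertex $w_i$ has two neighbors in $X$. By $(\dagger)$, one is in $P$ and one is in $Q$; call them $p_i$ and $q_i$. These four vertices are the only neighbors in $X$ of the independent set $\{w_1,w_7,v_0,v_3,v_5\}$. So $X-\{p_1,p_7,q_1,q_7\}$ has no independent set of size $4$. Consequently there is an edge $pq$ with $p\in V(P)$ and $q\in V(Q)$, the set $\{p,p_1,p_7\}$ blocks $P$, and $\{q,q_1,q_7\}$ blocks $Q$. In particular $w_3w_5\in E(G)$, and each of these two sets consists of three consecutive vertices.

The other two vertices of each pentagon are adjacent, and these four vertices are matched to $v_2,v_6,w_3,w_5$. By $(\dagger)$, we may name the pentagons so that $w_3$ has a neighbor $p_3$ in $P$ and $w_5$ has a neighbor $q_5$ in $Q$. If $w_6$ were in $P$, then $w_6v_6v_5w_5w_3p_3$ would be a hexagon. So $w_2$ is in $P$ and $w_6$ is in $Q$.

The outer neighbors $v_2,w_1$ of $P$ have the common neighbor $v_1$, so $w_2p_1$ is an edge by $(\dagger)$. Thus $P$ contains the path $p_3w_2p_1$, and hence the edge $pp_7$. Symmetrically, $Q$ contains $q_5w_6q_7$ and $qq_1$. Now the outer neighbors $w_1,q$ of $P$ have the common neighbor $q_1$, so $p_1p$ is an edge. Symmetrically, so is $q_7q$. Therefore $P=p_3w_2p_1pp_7$ and $Q=q_5w_6q_7qq_1$. This determines $G$, and an isomorphism with $F_{22}$ is given by
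\begin{align*}
(u_0,\dots,u_{10})&=(v_4,v_3,v_2,w_2,p_1,p,q,q_7,w_6,v_6,v_5),\\
(t_0,\dots,t_{10})&=(v_0,w_3,v_1,p_3,w_1,p_7,q_1,w_7,q_5,v_7,w_5).\qedhere
\end{align*}
\end{proof}

Both cases are now settled, so Theorems~\ref{th:main} and~\ref{th:goal} are proved.

\subsubsection*{Matching the forbidden graphs with the published list}

No comparison of drawings is needed to see that the six graphs described in the introduction are those of~\cite{BB98,CGJ20}. The published graphs are $2$-connected, triangle-free and subcubic, and have $\alpha<\frac38n$. By what we have proved, each contains a graph on our list, and by $2$-connectivity it equals that graph. As they are pairwise nonisomorphic, the two lists coincide.

\section{Conclusion}\label{sec:conclusion}

The technical theorem of~\cite{CGJ20} compares $\alpha(G)$ with $\mu(G)=\frac1{12}(6|V(G)|-|E(G)|-1)$ for atoms $G$. Since $24(\alpha-\mu)=3s-d+2$, inequality~\eqref{eq:key} and Theorem~\ref{th:main} show that $\alpha\ge\mu$ for every atom that is neither forbidden nor bad. If such an atom has $d\ge3$ and is not dangerous, they give $\alpha\ge\mu+\frac1{12}$. These are the inequalities of~\cite{CGJ20}, with bad and dangerous understood in our numerical sense. We have not derived the recursive descriptions of these two families, which Theorem~\ref{th:goal} does not require.

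It is conjectured in~\cite{CGJ20} that the graphs in Theorem~\ref{th:goal} have fractional chromatic number at most $\frac83$. This amounts to a vertex-weighted form of Theorem~\ref{th:goal}, which our argument does not give. It would be interesting to know whether Theorem~\ref{th:edges} has a useful weighted analogue.

\end{document}
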